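\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Wh}{\mathcal W}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathsf T}
\newcommand{\f}{\mathfrak f}
\newcommand{\Wa}{W_{\mathrm{aff}}}
\newcommand{\Wf}{W_{\mathrm{fin}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\BH}{BH}
\DeclareMathOperator{\GL}{GL}

\title{Where Whittaker functions equal their constant terms}
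\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a non-Archimedean local field $F$ of residual characteristic $p$. Matringe proved that Delorme's constant term identifies a Jacquet module of the space of complex Whittaker functions on $G$ with the space of Whittaker functions on a Levi subgroup. We prove an effective version over every $\Z[1/p,\mu_{p^\infty}]$-algebra. A function of level $r$ equals its constant term beyond the distance $c(r+1)$, where $c$ depends only on the absolute root system of $G$. The main step is a linear bound, with the same uniformity, in Bernstein's stabilization theorem. Glazer, Lapid, Mao and Shusterman recently obtained a linear bound for complex representations when $F$ has characteristic zero, with a constant depending on $F$. For tame groups we give an explicit range, which is optimal up to an additive constant $1$ for $\GL_n$ and for the cominuscule parabolic subgroups of split groups.
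\end{abstract}

\section{Introduction}

Far enough in a Weyl chamber, a Whittaker function on a $p$-adic group coincides with a Whittaker function on a Levi subgroup, its constant term. This fact underlies the asymptotic expansions of \cite{CS,LM} and their use in the theory of local zeta integrals. We are interested in how far one has to go.

Let $G$ be the group of points of a connected reductive group over a non-Archimedean local field $F$ of residual characteristic $p$. Let $\Wh(G,\psi)$ be the space of smooth Whittaker functions attached to a non-degenerate character $\psi$, and let $P=MU$ be a standard parabolic subgroup. Delorme \cite{Del} defined the constant term $W_P$ of $W\in\Wh(G,\psi)$, and Bushnell and Henniart \cite{BH} computed the Jacquet modules of the space of compactly supported Whittaker functions. Matringe \cite[Theorem 4.1]{Mat} proved that the two constructions are dual, so that $W\mapsto W_P$ induces an isomorphism $\Wh(G,\psi)_U\simeq\Wh(M,\psi_M)$. (We do not normalize constant terms or Jacquet modules.) These results are for complex coefficients. For $W$ fixed by a compact open subgroup $K$, they give $W=W_P$ on a cone defined by an unspecified number $\epsilon_K$, which comes from Bernstein's stabilization theorem.

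Bernstein's argument bounds $-\log\epsilon_K$ exponentially in the level of $K$. For the related problem of the support of cuspidal matrix coefficients, linear bounds were obtained by Finis, Lapid and M\"uller \cite{FLM} for compactly induced representations, by Lapid \cite{Lap} for $\GL_n$, and by Aizenbud, Gourevitch, Kazhdan and Sayag \cite{AGKS} with a constant depending on the representation. The strongest result known to us is due to Glazer, Lapid, Mao and Shusterman \cite{GLMS}. When $F$ has characteristic zero, they prove linear bounds for the support and in the stabilization theorem for complex representations. By Delorme's argument this gives a linear range for complex Whittaker functions. Their proof uses motivic integration, and their bounds are not explicit and involve the ramification of $F$ at finitely many primes.

To state our results, take as origin of the standard apartment $\A$ the point where $\psi$ has depth zero. The roots become functions on $\A$, and $\alpha(ax)=\alpha(x)-\val\alpha(a)$ for $a$ in the split torus. Let $W$ be fixed by the Moy--Prasad group $G_{x,r+}$, and let $m\in M$ be such that $mx\in\A$. We show in Theorem \ref{thm:main} that for every $F$, every $G$ and every coefficient algebra over $\Z[1/p,\mu_{p^\infty}]$, Matringe's theorem holds and
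\[W(m)=W_P(m)\quad\text{if}\quad\alpha(mx)\le-c(r+1)\ \text{ for all simple roots $\alpha$ outside $M$},\]
with $c$ depending only on the absolute root system of $G$. This rests on Theorem \ref{thm:stab} and Proposition \ref{prop:cusp}, which extend the stabilization and support bounds of \cite{GLMS} to positive characteristic and remove their dependence on $F$. When $G$ splits over a tame extension and $p$ does not divide the order of its absolute Weyl group, we show in Theorem \ref{thm:tame} that it is enough to have
\[\alpha(mx)<-h_\alpha r,\]
where $h_\alpha$ is the largest height of a root conjugate to $\alpha$. For $\GL_n$ one has $h_\alpha=n-1$, and for maximal $P$ the equality can fail at $\alpha(mx)=1-(n-1)r$ (Proposition \ref{prop:sharp}).

We follow \cite{GLMS} in bounding supports through traces of the form $\tr\sigma(T^{*t}T^t)$. These are squared norms which vanish for large $t$, so they vanish as soon as they obey a linear recurrence. The new point is to find the recurrence in the building. We express the traces as sums over folded galleries. A theorem of Lusztig \cite{Lus} bounds the number of folds, and between two folds a Hecke algebra of level $n$ only sees distances up to $O(n)$. The passage from $\C$ to other rings uses the work of Dat, Helm, Kurinczuk and Moss \cite{DHKM}. The explicit range uses the types of Kim--Yu \cite{KY} and Fintzen \cite{Fin}.

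The statement one would like is the explicit range for all groups, and we could not prove it: without tameness we do not compute $c$. For tame groups, we determine the best slope only when $G$ is split and $\alpha$ has coefficient $1$ in the highest root.

\section{Notations}

\subsection{Reductive groups}

Let $\varpi$ be a uniformizer of $F$, with $\val\varpi=1$. Fix a maximal split torus $A_0$ of $G$, with centralizer $M_0$, normalizer $\mathcal N$, root system $\Phi$ and Weyl group $\Wf$. Fix a minimal parabolic subgroup $P_0=M_0U_0$, with simple roots $\Delta$. A parabolic subgroup containing $M_0$ is written $P=MU$ with $M\supseteq M_0$. Its opposite is $P^-=MU^-$, its modulus is $\delta_P$, and $A_M$ is the split center of $M$. If $P$ is standard, $\Delta_M\subseteq\Delta$ is the set of simple roots of $M$. For a compact subgroup $K$ we write $e_K$ for averaging over $K$, and we put $K_U=K\cap U$, and so on.

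\subsection{Buildings}

We refer to \cite{KP,Tits}. Let $\B$ be the reduced building and $\A$ the apartment of $A_0$. For a Levi subgroup $L$, the union $\B(L)\subseteq\B$ of the apartments of $L$ is stable under translation by $\mathfrak a_L=X_*(A_L)\otimes\mathbb R$. Every $U$-orbit in $\B$ meets $\B(M)$ once. The filtrations of the root groups satisfy
\[U_{\beta,y',s}=U_{\beta,y,s-\beta(y'-y)}\qquad(y,y'\in\A,\ s\in\mathbb R).\]
We let $U_{y,s}$ be the compact group generated by the $U_{\beta,y,s}$ contained in $U$.

For $r\ge0$ the Moy--Prasad group $G_{y,r+}$ is normal in the stabilizer of $y$. It is the product, in any order, of its intersections with $M_0$ and with the root groups of the non-divisible roots. One has $L\cap G_{y,r+}=L_{y,r+}$ for $y\in\B(L)$. If $r$ is an integer, $G_{y,r+}$ only depends on the facet $\f$ of $y$, and we write it $G_{\f,r+}$.

Let $G^\circ$ be the subgroup generated by the parahoric subgroups. The stabilizer in $G^\circ$ of a facet $\f$ is the parahoric subgroup $G_\f$. Fix an alcove $C\subset\A$, and put $I=G_C$ and $\mathcal N^\circ=\mathcal N\cap G^\circ$. Then $G^\circ=\bigsqcup IwI$, where $w$ runs over the affine Weyl group $\Wa=\mathcal N^\circ/(I\cap M_0)$. We write $S$ for the set of simple reflections and $|w|$ for the length.

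Let $\Lambda$ be the group of the $\lambda(\varpi)$, where $\lambda\in X_*(A_0)$ comes from the simply connected cover of the derived group. It is normal in $\mathcal N^\circ$ and embeds in $\Wa$ with finite index. We fix lifts $\dot w\in\mathcal N^\circ$ such that $\dot 1=1$ and the lift of $\lambda w$ is $\lambda\dot w$ for $\lambda\in\Lambda$.

An object is \emph{universal} if it depends only on $\A$, $\Phi$, the affine roots, $\Lambda$ and $C$. By the classification in \cite{Tits}, these data have finitely many isomorphism classes for a given absolute root system. So a universal constant can be chosen to depend only on that root system. The letters $c,c',\dots$ denote universal constants, which may change from line to line. We fix a universal invariant metric $d$ on $\B$.

\subsection{Whittaker functions}\label{sec:wh}

Put $R_0=\Z[1/p,\mu_{p^\infty}]\subset\C$, and let $R$ be a commutative $R_0$-algebra. Let $\psi:U_0\to\mu_{p^\infty}$ be a non-degenerate smooth character. Thus $\psi=\prod_{\alpha\in\Delta}\psi_\alpha$, where $\psi_\alpha$ is nontrivial on $U_\alpha$ and trivial on the other root groups. We take as origin of $\A$ the unique point for which, for all $\alpha\in\Delta$,
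\begin{equation}\label{eq:origin}
\psi_\alpha\text{ is trivial on }U_{\alpha,y,s}\iff s>\alpha(y).
\end{equation}

The group $G$ acts by right translation $\rho$ on the space $\Wh(G,\psi)$ of smooth functions $W:G\to R$ with $W(ug)=\psi(u)W(g)$. The subspace of functions with compact support modulo $U_0$ is $\Wh_c(G,\psi)$. For $P$ standard we put $\psi_M=\psi|_{U_0\cap M}$.

Let $K$ be an open pro-$p$ subgroup. Since $1-\zeta\in R_0^\times$ for $1\ne\zeta\in\mu_{p^\infty}$, a function in $\Wh(G,\psi)^K$ vanishes on $U_0gK$ unless $\psi$ is trivial on $U_0\cap gKg^{-1}$. Its values on the remaining double cosets are arbitrary. Hence $\Wh_c$ commutes with extension of scalars, and the pairing
\[\ip{W'}{W}_G=\int_{U_0\backslash G}W'W\]
identifies $\Wh(G,\psi)^K$ with the $R$-dual of $\Wh_c(G,\psi^{-1})^K$. The same holds on $M$ for $\ip{W'}{W}_M=\int_{U_0\cap M\backslash M}W'W\delta_P^{-1}$. Here open pro-$p$ subgroups have volumes in $p^\Z$, and $dg=\delta_P(m)^{-1}\,dm\,du$ on $U_0\backslash PU^-$.

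\section{Preliminary results of Bernstein and Bushnell--Henniart}

\subsection{The stabilization theorem}\label{sec:bern}

For each $P=MU\supseteq M_0$, fix a universal element $a=a_P\in\Lambda\cap A_M$ with $\val\beta(a)>0$ for all roots $\beta$ of $U$. For $K=G_{y,r+}$ with $y\in\A$, put $T=e_Kae_K$. On $K$-fixed vectors,
\begin{equation}\label{eq:T}
T^tv=e_{K_U}a^tv=a^te_{a^{-t}K_Ua^t}v.
\end{equation}
The following theorem is due to Bernstein over $\C$ (see \cite[VI.9]{Ren}). In general it is the stability property from which second adjointness is deduced in \cite{DHKM}.

\begin{thm}\label{thm:bern}
Let $V$ be a smooth $\Z[1/p][G]$-module. For $t$ large, $V^K=\ker T^t\oplus\operatorname{im}T^t$. The first summand is the kernel of $V^K\to V_U$. The second maps isomorphically onto $V_U^{K_M}$, and $T$ corresponds to $a$.
\end{thm}

Applying this to $\Z[1/p][G/K]$, we get an idempotent $\varepsilon\in\Z[1/p][K\backslash G/K]$ commuting with $T$, such that $T(1-\varepsilon)$ is nilpotent and $T\varepsilon$ is invertible in the algebra with unit $\varepsilon$. On every $V^K$ it is the projection onto the second summand.

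\subsection{The Bushnell--Henniart isomorphism over a ring}

\begin{thm}\label{thm:BH}
For $P$ standard, the formula $\BH(W')(m)=\int_{U^-}W'(mu)\,du$ induces an isomorphism $\Wh_c(G,\psi^{-1})_{U^-}\simeq\Wh_c(M,\psi_M^{-1})$.
\end{thm}
\begin{proof}
Over $\C$ this is \cite[2.2 Theorem]{BH}, up to normalization. Over $R_0$, the map is already surjective on the functions supported in $PU^-$. An element of its kernel is killed by averaging over a compact subgroup of $U^-$, because this holds over $\C$. The general case follows by extension of scalars.
\end{proof}

\section{The Hecke algebra of level $n$}

In this section and the next, the coefficients are complex, $n\ge1$ is an integer and $K=G_{C,n+}$.

\subsection{Counting functions}

\emph{Definable} means definable by a universal formula of Presburger arithmetic. We regard $\Wa$ as a definable set, namely a finite union of copies of $\Lambda$. Its product and its length function are definable. For $u\in\Z^k$, let $|u|$ be the sum of the absolute values of the coordinates, and let $[u]_B$ be obtained by truncating each coordinate to $[-B,B]$.

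A function $\varphi$ on $\Z^m$ is a \emph{step function} if $\varphi(u)$ depends only on $[\mathbf b(u)]_{cn}$ for some definable map $\mathbf b:\Z^m\to\Z^k$. Nothing is required of its values, which may depend on $F$, on $n$ or on a representation. A function $f$ with values in a complex vector space is a \emph{counting function} if
\[f(u)=\sum_{v\in\Z^e}\varphi(u,v),\]
where $\varphi$ is a step function and each sum has finitely many nonzero terms. Functions on definable subsets are extended by zero.

A pointwise operation applied to a universal number of step functions gives a step function. Counting functions are stable under sums, products and definable substitutions. They are also stable under summation of a variable over a finite range cut out by a step function. Fixing a variable at a value of size at most $cn$ is a special case.

The degree of a rational function is the degree of its numerator minus that of its denominator.

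\begin{lemma}\label{lem:count}
\begin{enumerate}
\item Let $f(t,\nu)$ be a scalar counting function on $\N\times\Z^j$ which vanishes for $|\nu|>c(t+n)$, and let $\chi$ be a character of $\Z^j$. Then $\sum_{t,\nu}f(t,\nu)\chi(\nu)z^t$ is a rational function of degree at most $c'n$.
\item Let $f(u,s)$ be a scalar counting function on $\Z^m\times\N$. If for each $u$ it is independent of $s$ for $s$ large, then $\lim_sf(u,s)$ is a counting function.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Write $f(t,\nu)=\sum_v\varphi(t,\nu,v)$, and multiply $\varphi$ by the characteristic function of $|\nu|\le c(t+n)$. The support of $\varphi$ then has finite fibers over $t$. It is a finite union of level sets of $[\mathbf b]_B$, with $B=c''n$. These level sets are fibers of the definable set
\[\{(u,B,b):[\mathbf b(u)]_B=b-(B,\dots,B)\}\subseteq\Z^m\times\N^{k+1}\]
over points $(B,b)$ of size $O(n)$.

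A Presburger set is a finite disjoint union of sets $v_0+\N v_1+\dots+\N v_l$ with $v_1,\dots,v_l$ linearly independent \cite{GS,ES}. In a fiber, the coefficient of each $v_i$ with nonzero projection to $\N^{k+1}$ is $O(n)$, and the other coefficients are free. So a level set is a finite disjoint union of sets $v+\sum_{i\in E}\N v_i$ with $|v|\le c'n$. If $\varphi\ne0$ on it, then $t(v_i)>0$ for $i\in E$, by finiteness of the fibers over $t$. Such a set contributes a multiple of
\[z^{t(v)}\prod_{i\in E}\bigl(1-\chi(v_i)z^{t(v_i)}\bigr)^{-1}.\]

2. Fix $u$, and apply the first part with $n+|u|$ in place of $n$. The series $\sum_sf(u,s)z^s$ has degree less than $c(n+|u|)$, and it is a polynomial plus $\lim_sf(u,s)/(1-z)$. So the limit is attained at $s=c(n+|u|)$. This condition on $(u,s)$ is cut out by a step function.
\end{proof}

\subsection{Triangles}

Give $K$ volume $1$, and let $\HH$ be the algebra of compactly supported bi-$K$-invariant functions on $G^\circ$, with its $L^2$ scalar product. It is the orthogonal sum of the subspaces $\HH_w$ of functions supported in $IwI$. We identify $k\in\bar I=I/K$ with $\mathbf 1_{kK}$. For $g\in G^\circ$ put
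\[q_g=[IgI:I],\qquad\T_g=q_g^{1/2}e_Kge_K.\]
Then $\T_g^*=\T_{g^{-1}}$, and $\ip{h}{\T_g}=q_g^{1/2}h(g)$ for $h\in\HH$.

If $g,g'\in\mathcal N^\circ$ and their lengths add, each root subgroup of $K$ lies in $g^{-1}Kg$ or in $g'Kg'^{-1}$. Hence $KgKg'K=Kgg'K$ and $\T_g\T_{g'}=\T_{gg'}$.

\begin{lemma}\label{lem:tri}
The family of numbers
\[\ip{k_1\T_{\dot w}k_2\T_{\dot w'}}{k_3\T_{\dot w\dot w'}k_4},\qquad k_1,\dots,k_4\in\bar I,\]
is a step function of $(w,w')$.
\end{lemma}
\begin{proof}
For $g\in\mathcal N^\circ$ let $I_g=\{(x,y)\in I\times I:xg=gy\}$, and let $H_g$ be its image in $\bar I\times\bar I$. Put $g=\dot w$ and $g'=\dot w'$. We first show that the family only depends on $H_g$, $H_{g'}$ and $H_{gg'}$.

It suffices to consider $\ip{k_1\T_gk_2\T_{g'}k_3}{\T_{gg'}}$. This is the measure of the fiber over $(k_1,k_2,k_3)\in\bar I^3$ of the set
\[\mathcal X=\{(x_1,x_2,x_3)\in I^3:x_1gx_2g'x_3=gg'\},\]
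for the measure $(q_gq_{g'}q_{gg'})^{1/2}dx_1dx_2$. The total mass is $|\bar I|^2$. Indeed, in the Iwahori--Hecke algebra the product of $q_g^{1/2}e_Ige_I$ and $q_{g'}^{1/2}e_Ig'e_I$ contains $q_{gg'}^{1/2}e_Igg'e_I$ with coefficient $1$, as one sees by expanding along a reduced word for $w'$.

The group $I_g\times I_{g'}\times I_{gg'}$ acts on $\mathcal X$, preserving the measure, by
\[\bigl((x,y),(x',y'),(x'',y'')\bigr)\cdot(x_1,x_2,x_3)=(x''x_1x^{-1},\,yx_2x'^{-1},\,y'x_3y''^{-1}).\]
This action is transitive. Indeed, the alcoves $C,x_1gC,gg'C$ have the same mutual Weyl distances as $C,gC,gg'C$, so they lie in an apartment \cite[Theorem 5.73]{AB}. An element of $G^\circ$ fixing $C$ and $gg'C$ therefore takes $x_1gC$ to $gC$. Using $I_{gg'}$ and then $I_g$, we may thus assume $x_1=1$. Then $(x_2,x_3^{-1})\in I_{g'}$. So the measure on $\mathcal X$ is $|\bar I|^2$ times the image of the Haar probability of the group, and its projection to $\bar I^3$ is determined by $H_g$, $H_{g'}$ and $H_{gg'}$.

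It remains to see that $H_{\lambda g_0}$ is a step function of $\lambda\in\Lambda$, for $g_0$ fixed of universally bounded length. Put $g=\lambda g_0$. The group $I\cap gIg^{-1}$ is generated by $I\cap M_0$ and the groups $U_\beta\cap I\cap gIg^{-1}$. The image of $I\cap M_0$ in $H_g$ is independent of $\lambda$. The image of $U_\beta\cap I\cap gIg^{-1}$ only depends on $\val\beta(\lambda)$. If $\val\beta(\lambda)\ge n+c$, then $U_\beta\cap gIg^{-1}\subseteq K$, and this image is $\{1\}$ times the image of $I\cap g_0^{-1}U_\beta g_0$. The case $\val\beta(\lambda)\le-n-c$ is symmetric.
\end{proof}

Since $\Lambda$ is normal in $\mathcal N^\circ$, a product of lifts differs from the lift of the product by an element of $I\cap M_0$ which only depends on classes modulo $\Lambda$. Such elements can be absorbed in the $k_i$, and we shall do so without comment.

Let $\iota_w:\C[\bar I\times\bar I]\to\HH_w$ be the surjection $(k,k')\mapsto k\T_{\dot w}k'$. By the lemma, $\iota_w^*\iota_w$ is a step function of $w$, and so is its Moore--Penrose inverse $\gamma_w$. The orthogonal projection onto $\HH_w$ is $\iota_w\gamma_w\iota_w^*$. For an operator $X$ on $\HH$ we put $X[w',w]=\iota_{w'}^*X\iota_w$, so that
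\begin{equation}\label{eq:prod}
(XY)[w'',w]=\sum_{w'}X[w'',w']\,\gamma_{w'}\,Y[w',w].
\end{equation}

\subsection{Folded galleries}

\begin{prop}\label{prop:fold}
Let $a\in\Lambda$ be universal, and let $X$ be right multiplication by $\T_a$. Then $X^t[w',w]$ is a counting function of $(t,w,w')$. It vanishes unless $|w^{-1}w'|\le t|a|$.
\end{prop}
\begin{proof}
Put $l=|a|$. Write $a=g_1\cdots g_l$, where the $g_j\in\mathcal N^\circ$ lift the letters $s_j$ of a reduced word, and extend both sequences periodically. Since $a$ is a translation, $s_1\cdots s_{lt}$ is reduced, so $\T_a^t=\T_{g_1}\cdots\T_{g_{lt}}$.

Right multiplication by $\T_{g_j}$ is a sum $X_j+Y_j$, where $X_j\HH_w\subseteq\HH_{ws_j}$ and $Y_j\HH_w\subseteq\HH_w$. Moreover $Y_j$ vanishes on $\HH_w$ unless $|ws_j|<|w|$. Expanding, we write $X^t$ as a sum over the set of \emph{folds}, that is, of the indices $j\le lt$ at which $Y_j$ is chosen. This gives the last assertion.

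The sets of $e$ folds allowed by the length condition are counted by the coefficients of $(q^{1/2}-q^{-1/2})^e$ in the structure constants of the normalized standard basis of the equal parameter Hecke algebra of $\Wa$. By \cite[Theorem 7.2]{Lus}, these polynomials have degree at most the number of reflections of $\Wf$. So the number of folds is universally bounded.

The intermediate elements of $\Wa$ are definable functions of $w$ and of the folds. By \eqref{eq:prod}, it is now enough to show that the matrices of $X_j\cdots X_{i+1}$ and of $Y_j$ are step functions of $(i,j,w)$.

On $\HH_w$, the operator $X_j\cdots X_{i+1}$ is right multiplication by $\T_{g_{i+1}\cdots g_j}$, followed by projection onto $\HH_{ws_{i+1}\cdots s_j}$. Indeed a proper subword of a reduced word has a different product. The class of $g_{i+1}\cdots g_j$ modulo $\Lambda$ only depends on $i$ and $j$ modulo $l$, so Lemma \ref{lem:tri} applies.

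For $Y_j$, suppose $|ws_j|<|w|$ and write
\[\T_{\dot w}k\T_{g_j}=\T_{\dot wg_j^{-1}}\bigl(\T_{g_j}k\T_{g_j}\bigr).\]
The factor in parentheses is a linear combination, independent of $w$, of elements $k'$ and $k'\T_{g_j}k''$. The former contribute to $\HH_{ws_j}$ only, and Lemma \ref{lem:tri} applies to the latter.
\end{proof}

\section{The support of cuspidal coefficients}

Let $(\sigma,V)$ be an irreducible cuspidal representation with a nonzero vector fixed by $G_{C,(n-1)+}$. Put $K_\f=G_{\f,(n-1)+}$, and let $\Sigma_m$ be the finite complex of the points fixed by $G_{C,m+}$.

We use the following theorem of Meyer and Solleveld \cite[Theorem 2.4]{MS}, which refines \cite{SS}. For a convex subcomplex $\Sigma$, the chain complex of $\Sigma$ with coefficients $\f\mapsto V^{K_\f}$ is a resolution of the sum of the $V^{K_\f}$, $\f\subseteq\Sigma$. The next lemma is a variant of their character formula. Its proof combines Deligne's argument \cite{Dgn} with a cancellation of the kind used in \cite{BKV}.

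\begin{lemma}\label{lem:trace}
For $h\in C_c^\infty(G^\circ)$ and $m$ large,
\[\tr\sigma(h)=\sum_{\f\subseteq\Sigma_m}(-1)^{\dim\f}\int_{G_\f}h(g)\tr\bigl(g\,|\,V^{K_\f}\bigr)\,dg.\]
\end{lemma}
\begin{proof}
By a partition of unity, we may assume that $h$ is supported in a prescribed neighborhood of some $\gamma\in G^\circ$.

Suppose that $\gamma$ fixes no point of $\B$, and let $y$ lie on an axis of $\gamma$. Take the neighborhood of those $g$ with $g^{\pm1}y=\gamma^{\pm1}y$. For $g_1,\dots,g_j$ in it, the path through $y,g_1y,g_1g_2y,\dots$ is a local geodesic, so $d(y,g_1\cdots g_jy)=j\,d(y,\gamma y)$. In particular these elements have no fixed point, and the right side vanishes. The matrix coefficients of $\sigma$ have compact support in $G^\circ$. So $\sigma(h)$ is nilpotent, and the left side vanishes too.

Otherwise we may assume that $h$ is supported in $G_x$ for a vertex $x$, and is right invariant under $K'=G_{x,r'+}$. Fix an alcove $C'$ with vertex $x$. Let $\Sigma$ be the set of fixed points of a compact open subgroup of $G_{C'}$. We group the facets of $\Sigma$ according to the projection $D$ of $C'$ on them, which is an alcove of $\Sigma$. The facets attached to $D$ are its faces $D_\Theta$. Here $\Theta$ runs over the sets of walls of $D$ which do not separate $D$ from $C'$ and have nonempty intersection with $\overline D$.

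We claim that the group attached to $D$ contributes zero when $D$ is far from $x$. In an apartment containing $C'$ and $D$, let $\beta_s$ ($s\in S$) be the affine roots defining $D$. In each irreducible factor a positive combination of them is constant. So some $\beta_s(x)$ is large and positive, while another root of the same factor is negative on $C'$. The faces in the group therefore come in pairs $\f=D_\Theta$ and $\f'=D_{\Theta\cup\{s\}}$, with $s\notin\Theta$.

The segment from a point of $\f'$ to $x$ starts in a facet whose closure contains $\f$. Hence $G_x\cap G_{\f'}=G_x\cap G_\f$. Next, $K_\f$ is the product of $K_{\f'}$ and the groups attached to the affine roots $\beta+n-1$, where $\beta$ vanishes on $\f'$ and is positive on $\f$. Such a $\beta$ is a nonnegative combination of the $\beta_j$ for $j\in\Theta\cup\{s\}$, and it involves $\beta_s$. So $\beta(x)$ is large, and $K_\f=(K'\cap K_\f)K_{\f'}$. It follows that
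\[\int_{G_\f}h(g)\sigma(g)e_{K_\f}\,dg=\int_{G_{\f'}}h(g)\sigma(g)e_{K_{\f'}}\,dg,\]
which proves the claim.

The alternating sum is thus the same for all sufficiently large $\Sigma$ of this kind. Take for $\Sigma$ the fixed set of $G_{x,m+}$, which is convex and $G_x$-stable. By the resolution, the sum is the trace of $\sigma(h)$ on $\sum_{\f\subseteq\Sigma}V^{K_\f}$. These subspaces exhaust $V$, and $\sigma(h)$ has finite rank.
\end{proof}

\begin{prop}\label{prop:cusp}
Let $\sigma$ be an irreducible cuspidal complex representation of $G$, let $y,y'\in\B$ and let $r\ge0$. If a $G_{y,r+}$-fixed vector of $\sigma$ pairs nontrivially with a $G_{y',r+}$-fixed vector of $\sigma^\vee$, then $d(y,y')\le c(r+1)$.
\end{prop}
\begin{proof}
We may assume $y\in\overline C$ and $y'\in\A$. Put $n=\lfloor r\rfloor+2$, so that $G_{C,(n-1)+}\subseteq G_{y,r+}$. Let $P\supseteq M_0$ be a proper parabolic subgroup, $a=a_P$ and $h_t=\T_{a^{-1}}^t\T_a^t$. We show that $\tr\sigma(h_t)$ is a counting function of $t$.

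For a face $C_\Theta$ of $C$, let $\theta_\Theta$ be the complex conjugate of the character of $G_{C_\Theta}$ on $V^{K_{C_\Theta}}$, extended by zero. Since $K\subseteq K_{C_\Theta}$, it lies in $\bigoplus_{u\in W_\Theta}\HH_u$, where $W_\Theta$ is the finite group generated by $\Theta\subseteq S$. The $I$-orbits of facets of type $\Theta$ are indexed by the $w$ of minimal length in $wW_\Theta$. The orbit of $wC_\Theta$ has $q_{\dot w}$ elements. It lies in $\Sigma_m$ if and only if $wC$ does, and this is a definable condition on $(w,m)$. Up to the sign $(-1)^{\dim C_\Theta}$, its contribution to Lemma \ref{lem:trace} is
\[\frac1{|\bar I|}\sum_{k\in\bar I}\ip{h_t}{k\T_{\dot w}\theta_\Theta\T_{\dot w^{-1}}k^{-1}}
=\frac1{|\bar I|}\sum_{k\in\bar I}\ip{\T_{\dot w^{-1}}k^{-1}h_t}{\theta_\Theta\T_{\dot w^{-1}}k^{-1}}.\]
The element $\theta_\Theta\T_{\dot w^{-1}}k^{-1}$ lies in $\bigoplus_{u\in W_\Theta}\HH_{uw^{-1}}$. By Lemma \ref{lem:tri}, its images under the maps $\iota_{uw^{-1}}^*$ are step functions of $w$. The matrix of right multiplication by $h_t$ is a counting function, by Proposition \ref{prop:fold} and \eqref{eq:prod}. So the right side of Lemma \ref{lem:trace} is a counting function of $(t,m)$. By Lemma \ref{lem:count}.2, $\tr\sigma(h_t)$ is a counting function of $t$.

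This function vanishes for large $t$ by cuspidality, hence for $t>cn$ by Lemma \ref{lem:count}.1. The restriction of $\sigma$ to $G^\circ$ is unitarizable, and $\tr\sigma(h_t)$ is the squared Hilbert--Schmidt norm of $\sigma(\T_a^t)$. So $\sigma(T^t)=0$ for $t>cn$. By \eqref{eq:T}, averaging over $U_{y,-c'n}$ kills $V^K$.

Finally, suppose that $d(y,y')>c''n$ with $c''$ large enough. Choose a basis of $\Phi$ for which $y'-y$ is dominant. Some root of this basis exceeds $(c'+1)n$ on $y'-y$. For the corresponding maximal parabolic subgroup we have $U_{y,-c'n}\subseteq G_{y',r+}$, and the pairing vanishes.
\end{proof}

\section{Effective stabilization}

\begin{thm}\label{thm:stab}
There is a constant $c$, depending only on the absolute root system of $G$, with the following property. Let $P=MU\supseteq M_0$, $y\in\A$ and $r\ge0$, and let $V$ be a smooth $\Z[1/p][G]$-module. Then every $v\in V^{G_{y,r+}}$ with zero image in $V_U$ is killed by averaging over $U_{y,-c(r+1)}$.
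\end{thm}
\begin{proof}
We may assume $y\in\overline C$. Put $n=\lfloor r\rfloor+1$ and $K=G_{C,n+}\subseteq G_{y,r+}$. By \eqref{eq:T} and Theorem \ref{thm:bern}, it suffices to prove that $T^t(1-\varepsilon)=0$ for $t>cn$. This identity in $\Z[1/p][K\backslash G/K]$ can be checked in the irreducible complex representations. Hence it can be checked in the representations $\pi=\Ind_Q^G\sigma$, where $Q=LN\supseteq M_0$ and $\sigma$ is irreducible cuspidal.

The space $\pi^K$ is finite-dimensional, and the polynomial part of the rational function $\sum_t\pi(T^t)z^t$ is $\sum_t\pi(T^t(1-\varepsilon))z^t$. So we must show that the entries of $\sum_t\pi(\T_a^t)z^t$ have degree at most $cn$.

We have $G=\bigcup_iQ\dot w_iI$ for a universal finite set of $w_i\in\Wa$. After conjugating $Q$ by one of the $\dot w_i$, we may therefore restrict to the entries $\ip{(\pi(h)v)(k)}{v^\vee}$ of the following form. The function $v\in\pi^K$ is supported on $Qg_1K$, where $g_1\in\dot w_1I$ and $|w_1|\le c$. The element $k$ lies in $I$, and $v^\vee\in(\sigma^\vee)^{K_L}$. For $h\in\HH$, such an entry is a constant times
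\begin{equation}\label{eq:ind}
\int_{L\cap G^\circ}\ip{\sigma(l)v(g_1)}{v^\vee}\,\delta_Q(l)^{-1}\int_N(kh)(ulg_1)\,du\,dl.
\end{equation}

Put $\Lambda_L=\Lambda\cap A_L$. By Proposition \ref{prop:cusp} for $L$ and the Bruhat decomposition of $L$, the matrix coefficient of $\sigma$ in \eqref{eq:ind} vanishes unless
\[lg_1=\nu k'\dot wk'',\qquad\nu\in\Lambda_L,\quad k'\in I\cap L,\quad k''\in I,\quad|w|\le cn.\]

Let $b=a_Q$. For $g\in G^\circ$, the number $(e_Kb^se_K*kh)(b^sg)$ is the mean of $(kh)(ug)$ over $u\in b^{-s}K_Nb^s$. The volume of this group is proportional to $q_{b^s}=\delta_Q(b)^{-s}$. Hence for $s$ large,
\[\int_N(kh)(ug)\,du=\mathrm{const}\cdot(q_{b^s}/q_{b^sg})^{1/2}\,\ip{\T_{b^s}kh}{\T_{b^sg}}.\]
For $g=\nu k'\dot wk''$ and $s$ large, counting walls shows that $q_{b^s}/q_{b^sg}$ is $\delta_Q(\nu)$ times a number depending only on $w$.

Take $h=\T_a^t$, and use the central character of $\sigma$. We find that \eqref{eq:ind} is a finite linear combination, with coefficients independent of $t$, of sums
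\[\sum_{\nu\in\Lambda_L}\chi(\nu)\lim_s\ip{\T_{b^s}k\T_a^t}{k'\T_{b^s\nu\dot w}k''},\]
where $\chi$ is a character, $|w|\le cn$, and the limit is stationary. The scalar product is an entry of $X^t[b^s\nu w,b^s]$. By Proposition \ref{prop:fold} and Lemma \ref{lem:count}.2, its limit is a counting function of $(t,\nu)$, which vanishes for $|\nu|>c(t+n)$. Lemma \ref{lem:count}.1 now bounds the degree.
\end{proof}

\section{The constant term map}

From now on $P$ is standard, $a=a_P$, and $c$ is the constant of Theorem \ref{theorem:dummy}\ref{thm:stab}. A \emph{Whittaker functional} on a smooth $R[G]$-module $V$ is a linear form $\xi$ with $\xi(uv)=\psi(u)\xi(v)$ for $u\in U_0$. The following lemma is an effective form of Delorme's construction \cite[Theorem 3.4]{Del}.

\begin{lemma}\label{lem:xi}
There is a unique linear form $\xi_P$ on $V$, factoring through $V_U$, such that for every compact open subgroup $K$ one has $\xi_P=\xi$ on $a^tV^K$ for all large $t$. It transforms under $U_0\cap M$ by $\psi_M$. If $v\in V^{G_{y,r+}}$, $m\in M$ and $\psi$ is trivial on $mU_{y,-c(r+1)}m^{-1}$, then $\xi(mv)=\xi_P(mv)$.
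\end{lemma}
\begin{proof}
Put $K=G_{y,r+}$ and $U_*=U_{y,-c(r+1)}$. For $t$ large, $\psi$ is trivial on $a^tU_*a^{-t}$. By Theorems \ref{thm:bern} and \ref{thm:stab}, the restriction of $\xi$ to $a^tV^K$ then factors through the surjection $a^tV^K\to V_U^{K_M}$. For $t'\ge t$ and $v\in V^K$, the vectors $a^{t'}v$ and $a^tT^{t'-t}v$ have the same image in $V_U$ and the same value under $\xi$. So the resulting form on $V_U^{K_M}$ is independent of $t$. It is compatible with shrinking $K$. This proves existence and uniqueness, and the equivariance follows because $a$ commutes with $U_0\cap M$.

For the last assertion put $v'=(T\varepsilon)^{-t}\varepsilon v\in V^K$. Then $v-T^tv'=(1-\varepsilon)v$ is killed by $e_{U_*}$, so $e_{U_*}v=e_{U_*}a^tv'$. Hence $\xi(mv)=\xi(a^tmv')$. The space $mV^K$ is fixed by a compact open subgroup independent of $t$. So for $t$ large this equals $\xi_P(a^tmv')=\xi_P(mv)$.
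\end{proof}

Taking $\xi(W)=W(1)$ on $\Wh(G,\psi)$, we define the \emph{constant term}
\[W_P(m)=\xi_P(\rho(m)W).\]
It lies in $\Wh(M,\psi_M)$. Over $\C$, the function $\delta_P^{-1/2}W_P$ is Delorme's constant term, by the characterization in \cite[Proposition 3.14]{Del}.

\begin{thm}\label{thm:main}
Let $R$ be any commutative $\Z[1/p,\mu_{p^\infty}]$-algebra.
\begin{enumerate}
\item Let $x\in\B(M)$, $r\ge0$ and $W\in\Wh(G,\psi)^{G_{x,r+}}$. If $m\in M$ is such that $mx\in\A$ and $\alpha(mx)\le-c(r+1)-1$ for all $\alpha\in\Delta-\Delta_M$, then $W(m)=W_P(m)$.
\item The map $W\mapsto W_P$ induces an isomorphism $\Wh(G,\psi)_U\simeq\Wh(M,\psi_M)$, dual to that of Theorem \ref{thm:BH}. Precisely, if $K=G_{y,r+}$ with $y\in\A$, then for $K$-fixed $W'\in\Wh_c(G,\psi^{-1})$ and $W\in\Wh(G,\psi)$,
\begin{equation}\label{eq:dual}
\ip{W'}{\varepsilon W}_G=\ip{\BH(W')}{W_P}_M.
\end{equation}
\end{enumerate}
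\end{thm}

Replacing $c$ by $c+1$ gives the form stated in the introduction. The condition $mx\in\A$ is harmless, since it can be achieved by multiplying $m$ on the left by an element of $U_0\cap M$.

\begin{proof}
1. The function $\rho(m)W$ is fixed by $G_{y,r+}$ with $y=mx$. By \eqref{eq:origin}, $\psi$ is trivial on $U_{y,-c(r+1)}$. Apply Lemma \ref{lem:xi}.

2. The transpose of $T$ is $T^-=e_Ka^{-1}e_K$, and the transpose of $\varepsilon$ is the idempotent $\varepsilon^-$ attached to $T^-$. By Theorems \ref{thm:bern} and \ref{thm:BH}, both sides of \eqref{eq:dual} only depend on $\BH(W')$ and on the image of $W$ in the Jacquet module. The operators $T^-$ and $T$ are adjoint for both sides, and $T$ is bijective on $\Wh(G,\psi)_U^{K_M}$. So we may replace $W'$ by $(T^-)^tW'$, which translates the support of $\BH(W')$ by $a^t$.

We may thus assume that $\psi$ is trivial on $mU_*m^{-1}$ for all $m$ in this support. We may then replace $W'$ by the $K$-fixed function supported in $PK$ which has the same image under $\BH$. The left side of \eqref{eq:dual} becomes $\ip{\BH(W')}{(\varepsilon W)|_M}_M$. By Lemma \ref{lem:xi}, on the support of $\BH(W')$ we have $\varepsilon W=(\varepsilon W)_P=W_P$. This proves \eqref{eq:dual}.

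Now $\Wh(G,\psi)_U^{K_M}\simeq\varepsilon\Wh(G,\psi)^K$ is the dual of $\varepsilon^-\Wh_c(G,\psi^{-1})^K\simeq\Wh_c(M,\psi_M^{-1})^{K_M}$. This dual is $\Wh(M,\psi_M)^{K_M}$, and by \eqref{eq:dual} the resulting isomorphism is $W\mapsto W_P$. We conclude by letting $K$ shrink.
\end{proof}

\section{An explicit range for tame groups}

In this section $G$ splits over a tamely ramified extension, and $p$ does not divide the order of its absolute Weyl group. For $\alpha\in\Delta$, let $h_\alpha$ be the largest height of a root in $\Wf\alpha$. Representations are complex unless otherwise stated.

\subsection{Further notations and preliminaries}

A \emph{cuspidal type} on a Levi subgroup $L$ is an irreducible representation $\tau_L$ of a compact open subgroup $J_L$ such that the proper Jacquet modules of $\ind_{J_L}^L\tau_L$ vanish. We recall the properties of a $G$-cover $(J,\tau)$ of $(J_L,\tau_L)$ from \cite[\S\S7--8]{BK}. Let $L'N'$ be a parabolic subgroup with $L\subseteq L'$. Then $J=J_{N'^-}J_{L'}J_{N'}$, the representation $\tau$ is trivial on the outer factors, and $(J_{L'},\tau)$ is an $L'$-cover of $(J_L,\tau_L)$. For every smooth $V$, the projection to $V_{N'}$ induces an isomorphism of isotypic components $V^{(J,\tau)}\simeq V_{N'}^{(J_{L'},\tau)}$.

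\begin{thm}[Kim--Yu, Fintzen]\label{thm:KY}
There is a family of cuspidal types $(J_L,\tau_L)$, stable under conjugation, with the following properties. Each $J_L$ fixes a point $z_L\in\B(L)$. For all $z$ in a dense subset of $z_L+\mathfrak a_L$, the type has a $G$-cover $(J,\tau)$ such that $J$ fixes $z$. Every irreducible representation of $G$ contains one of these covers.
\end{thm}

The covers are those of \cite[\S7]{KY}; see also \cite{Fin2}. The point $z$ is moved by changing the generic embedding of buildings \cite[\S3]{KY}, which does not affect $(J_L,\tau_L)$. Exhaustion is proved in \cite{Fin}. We call a vector \emph{elementary at $z$} if it lies in $V^{(J,\tau)}$ for such a cover.

\subsection{Elementary vectors}

\begin{lemma}\label{lem:elem}
Let $z\in\A$ satisfy $\alpha(z)<0$ for all $\alpha\in\Delta-\Delta_M$. If $\xi$ is a Whittaker functional and $v$ is elementary at $z$, then $\xi(v)=\xi_P(v)$.
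\end{lemma}
\begin{proof}
By \eqref{eq:origin}, $\psi$ is trivial on the stabilizer of $z$ in $U$. So both sides vanish unless $\tau^{J\cap U}\ne0$, and we assume this. We claim that $P$ contains a $J$-conjugate of $L$.

Choose an irreducible representation $\pi$ of $M$ with $\Hom_{J\cap P}(\tau,\pi)\ne0$. By Mackey's formula, $\Hom_J(\tau,\Ind_P^G\pi)$ is a direct sum over the $J$-orbits of conjugates of $P$, and the orbit of $P$ contributes. Let $\mathcal P$ be the set of conjugates $P_1=M_1U_1$ of $P$ with $L\subseteq M_1$. They lie in distinct orbits. Indeed, a $J$-conjugate of $P_1$ is of the form $uP_1u^{-1}$ with $u\in U_1^-$, and it contains $A_{M_1}$ only if $u=1$.

Fix a parabolic subgroup $LN$, and let $\pi_1$ be the representation of $M_1$ conjugate to $\pi$. The orbit of $P_1\in\mathcal P$ contributes
\[\Hom_{J\cap M_1}(\tau,\pi_1)\simeq\Hom_{J_L}\bigl(\tau_L,(\pi_1)_{N\cap M_1}\bigr).\]
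On the other hand $\Hom_J(\tau,\Ind_P^G\pi)\simeq\Hom_{J_L}(\tau_L,(\Ind_P^G\pi)_N)$. By the geometric lemma, this Jacquet module is glued from unramified twists of the $(\pi_1)_{N\cap M_1}$, $P_1\in\mathcal P$, and from representations induced from proper parabolic subgroups of $L$. The latter do not contain $\tau_L$. Comparing dimensions, which are finite, we see that only the orbits meeting $\mathcal P$ contribute. This proves the claim.

We may thus assume $L\subseteq uMu^{-1}$ for some $u\in U$. Both $z$ and $u^{-1}z$ lie in $\B(M)$, so $u$ fixes $z$ and $\psi(u)=1$. Replacing $v$ by $u^{-1}v$, we may assume $L\subseteq M$. For $t$ large, $v'\mapsto e_{J_U}a^tv'$ is a bijection of $V^{(J,\tau)}$, since it corresponds to $a^t$ on the Jacquet module. Write $v=e_{J_U}a^tv'$. Since $V^{(J,\tau)}$ is fixed by $\ker\tau$, for $t$ large we get
\[\xi(v)=\xi(a^tv')=\xi_P(a^tv')=\xi_P(v).\qedhere\]
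\end{proof}

The use of cuspidality in the next proof goes back to \cite{FLM}.

\begin{lemma}\label{lem:gen}
Let $V$ be smooth, $y\in\B$, $r\ge0$ and $\eta>0$. Every $v\in V^{G_{y,r+}}$ is a sum of vectors elementary at points $z$ with the following property: in an apartment containing $y$ and $z$, the roots of some basis take values in $[0,r+\eta]$ on $z-y$.
\end{lemma}
\begin{proof}
Put $K=G_{y,r+}$. For a type as in Theorem \ref{thm:KY} and $Q=LN$, put $\Pi=\Ind_Q^G\ind_{J_L}^L\tau_L$. Second adjointness and the cover property give $\Hom_G(\Pi,V)\simeq\Hom_J(\tau,V)$. So these representations are projective, and every smooth representation is a quotient of a sum of them. We may therefore take $V=\Pi$, with $v$ supported on one double coset $QgK$. Conjugating $Q$, $L$ and the type, we may assume that $g=1$, that $y\in\B(L)$, and that $v(1)=e_{K_L}f\ne0$ with $f$ supported on $J_L$. In particular $\tau_L^{K\cap J_L}\ne0$.

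Take an apartment of $L$ containing $y$ and $z_L$, and a basis of the roots of $L$ for which $z_L-y$ is dominant. Suppose that a root of this basis exceeds $r$ on $z_L-y$. Then $K$ contains the stabilizer of $z_L$ in the unipotent radical $N'$ of a maximal parabolic subgroup of $L$. So $\tau_L^{J_L\cap N'}\ne0$, and by Mackey's formula $(\ind_{J_L}^L\tau_L)_{N'}\ne0$. This contradicts cuspidality.

Complete the basis to one for which the roots of $N$ are positive. Choose $z\in z_L+\mathfrak a_L$, and a cover $(J,\tau)$ fixing $z$, so that the added simple roots take values in $(r,r+\eta)$ on $z-y$. Every root of $N$ then exceeds $r$ on $z-y$, so $J_{N^-}\subseteq K$.

Let $\phi\in\Pi$ be the function supported on $QJ$ and equal to $f$ on $J_{N^-}$. It is elementary at $z$. The function $e_K\phi$ is supported on $QK$, and its value at $1$ is a positive multiple of $e_{K_L}f$. Hence $v$ is a linear combination of the vectors $k\phi$, $k\in K$, and $k\phi$ is elementary at $kz$.
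\end{proof}

\subsection{The explicit range}

\begin{thm}\label{thm:tame}
Let $G$ be as above and let $R$ be arbitrary. In Theorem \ref{thm:main}.1, it is enough to assume that $\alpha(mx)<-h_\alpha r$ for all $\alpha\in\Delta-\Delta_M$.
\end{thm}
\begin{proof}
Put $y=mx$ and $K=G_{y,r+}$. We must show that $W(1)=W_P(1)$ for $K$-fixed $W$. By the proof of Lemma \ref{lem:xi}, $W_P(1)=((T\varepsilon)^{-t}\varepsilon W)(a^t)$ for a large $t$ independent of $R$. So $W(1)-W_P(1)$ is a finite linear combination of the free values of $W$ described in Section \ref{sec:wh}, with coefficients in $R_0$ independent of $R$. We may therefore take $R=\C$.

Choose $\eta>0$ with $\alpha(y)+h_\alpha(r+\eta)<0$ for $\alpha\in\Delta-\Delta_M$. It suffices to show that $\xi(v)=\xi_P(v)$ when $v$ is elementary at a point $z$ as in Lemma \ref{lem:gen}.

Cut the geodesic from $y$ to $z$ into segments contained in closed alcoves. Write them as $u_1\gamma_1,\dots,u_j\gamma_j$, with $u_i\in U_0$ and $\gamma_i\subset\A$. The $\gamma_i$ form a path from $y$ to $z_0=u_j^{-1}z$. Parametrize it by $[0,1]$. Its velocities lie in the $\Wf$-orbit of a vector on which the simple roots take values in $[0,r+\eta]$. So each $\alpha\in\Delta-\Delta_M$ increases by at most $h_\alpha(r+\eta)$ along the path, and remains negative.

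The element $u_1$ and the elements $u_i^{-1}u_{i+1}$ each fix a point of the path. By \eqref{eq:origin}, it follows that $\psi_\alpha(u_j)=1$ for $\alpha\in\Delta-\Delta_M$. The vector $v_0=u_j^{-1}v$ is elementary at $z_0$, and Lemma \ref{lem:elem} gives
\[\xi(v)=\psi(u_j)\xi(v_0)=\prod_{\alpha\in\Delta_M}\psi_\alpha(u_j)\,\xi_P(v_0)=\xi_P(v).\qedhere\]
\end{proof}

\section{Optimality and integrality}

The lower bound comes from the simple cuspidal representations of Gross and Reeder \cite{GR}. It needs no assumption on $p$.

\begin{prop}\label{prop:sharp}
Let $G$ be split, with $\Phi$ irreducible. Let $h$ be the Coxeter number and $\tilde\alpha=\sum m_\beta\beta$ the highest root. Let $P$ be the maximal standard parabolic subgroup attached to $\alpha\in\Delta$, and let $r\ge1/h$. There are a point $y\in\A$ with
\[\alpha(y)=r-(hr-1)/m_\alpha\]
and a complex Whittaker function $W$ fixed by $G_{y,r+}$, such that $W(1)\ne0$ and $W_P=0$.
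\end{prop}
\begin{proof}
Since $G$ is split, the origin is a special vertex. Let $C$ be the alcove defined by $\beta>0$ for $\beta\in\Delta$ and $\tilde\alpha<1$, and put $I_+=G_{C,0+}$. Let $\chi$ be an affine generic character of $I_+$ which agrees with $\psi$ on $I_+\cap U_0$. Thus $\chi$ factors through the product of the first quotients of the simple affine root groups, and is nontrivial on each factor. Let $W_1$ be the function supported on $U_0I_+$ with $W_1(uk)=\psi(u)\chi(k)$.

The Iwahori subgroup preserves the set of affine generic characters. Each $\mathcal N$-conjugate of $U$ contains a simple affine root group, because the gradients of the simple affine roots span positively. As $G=I\mathcal NP$, the character $\chi$ is nontrivial on $I_+\cap gUg^{-1}$ for every $g\in G$. So all translates of $W_1$ have zero image in the Jacquet module.

Define $y$ by $\beta(y)=r$ for $\beta\in\Delta-\{\alpha\}$ and $\tilde\alpha(y)=1-r$. Then $\alpha(y)$ has the stated value, and $\alpha(y)\le r$. Put $K=G_{y,r+}$ and $W=e_KW_1$, so that $W_P=0$. The character $\psi$ is trivial on $K_{U_0}$, so $W(1)$ is the mean of $W_1$ over $K\cap P_0^-$. Now $P_0^-\cap U_0I_+=P_0^-\cap I_+$, and $\chi$ is trivial on $K\cap P_0^-\cap I_+$ because $r+\tilde\alpha(y)\ge1$. Hence $W(1)>0$.
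\end{proof}

Since $h>m_\alpha$, linear growth in $r$ cannot be avoided in Theorem \ref{thm:main}. If $m_\alpha=1$, then $h_\alpha=h-1$ and the equality fails at $\alpha(y)=1-h_\alpha r$. So Theorem \ref{thm:tame} is optimal up to the additive constant $1$ in this case, which includes all maximal parabolic subgroups of $\GL_n$.

\begin{rem}
Let $\ell\ne p$, and apply Theorem \ref{thm:main} to $\overline\Z_\ell\subset\overline{\mathbb Q}_\ell$. The constant term of an integral Whittaker function is integral, and every integral Whittaker function on $M$ arises in this way. No admissibility is needed.

One cannot go further and split the constant term integrally according to its exponents, as the last theorem of \cite{Mat} asserts. For $\GL_2$, the normalized spherical Whittaker function with Satake parameters $x_1\ne x_2$ in $\overline\Z_\ell^\times$ is integral. Its value at $\operatorname{diag}(\varpi^k,1)$ for $k\ge0$ is $|\varpi|^{k/2}(x_1^{k+1}-x_2^{k+1})/(x_1-x_2)$. The two summands are not integral when $x_1$ and $x_2$ are congruent.
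\end{rem}

\end{document}
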